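\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Et}{\text{\rm \'Et}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title{\'Etale Homotopy Obstructions of Arithmetic Spheres\\
via Branched Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the arithmetic sphere
\[
X:\ a_0x_0^2+\cdots+a_nx_n^2=1
\]
over a field in which $2$ and the $a_i$ are invertible. Arad, Carmeli and
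Schlank proved that the lowest mod $2$ homological obstruction to a rational
point on $X$ is
\[
o_{n+1}=[a_0]\cup\cdots\cup[a_n].
\]
We give a short proof by induction on $n$, using that a sphere is a double
cover of affine space branched along a smaller sphere. The proof needs no
classifying stack and no prior knowledge of the cohomology of quadrics. We
also recover their theorem on sphere bundles, over any scheme on which $2$ is
invertible.
\end{abstract}

\tableofcontents

\section{Introduction}

Whether a quadratic form represents $1$ is a classical question. For a binary
form over a field $K$ of characteristic $\ne2$ it is answered by the
cohomological version of Hilbert's symbol: $ax^2+by^2=1$ has a solution in $K$
exactly when $[a]\cup[b]=0$, where $[a]\in\HH^1(K,\ZZ/2)$ is the Kummer class
of $a\in K^\times$. In more variables, the product $[a_0]\cup\cdots\cup[a_n]$
still vanishes when $\sum a_ix_i^2$ represents $1$. It is the top one of the
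Hasse--Witt classes $HW_k$, which were defined by Delzant \cite{Delzant} and
later extended to quadratic bundles \cite{Jardine,EKV}.

A general source of obstructions to rational points is the relative \'etale
homotopy type of Harpaz and Schlank \cite{HS} and of Barnea and Schlank
\cite{BS}. Arad, Carmeli and Schlank showed that for the sphere
$\sum_{i=0}^n a_ix_i^2=1$ the lowest mod $2$ homological obstruction is the
product above \cite[Corollary 5.3.3]{ACS}. More generally, for the sphere
bundle of a quadratic bundle $E$ of rank $r$ over a $K$-scheme, it is
$HW_r(E)$ \cite[Theorem 5.2.2]{ACS}.

Their proof, the only one we know of, passes through the universal bundle over
the stack $BO_r$. It develops descent for adjoint functors and smooth base
change for $\infty$-stacks, and then applies the computations of the
cohomology of quadrics \cite[Exp.~XII]{SGA7} and of $BO_r$ \cite{Jardine}.
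Spheres of dimensions $0$ and $1$ are handled separately, with cocycles.

Here we prove both statements directly, in all dimensions at once
(Corollary~\ref{cor:main} and Theorem~\ref{thm:bundles}). Beyond the formalism
of sheaves we use two standard facts: exactness of finite direct images, and
homotopy invariance of \'etale cohomology. From \cite{ACS} we take only the
definition of the obstruction.

\subsection{Topological Motivation and Outline of the Proof}

\subsubsection{Spheres as Double Covers}

A topological sphere consists of two discs glued along a smaller sphere. In
families, if $E$ is a Euclidean vector bundle and $L$ a Euclidean line bundle,
the sphere bundle of $E\oplus L$ projects onto the disc bundle of $E$. The
projection is bijective over the boundary. Over the interior it is a double
cover with monodromy $w_1(L)$. This explains why adding $L$ multiplies the mod
$2$ Euler class by $w_1(L)$.

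\subsubsection{The Inductive Computation of the Obstruction}

In algebraic geometry, affine space can take the place of the disc. The sphere
$q(v)+ax^2=1$ is the double cover
\[
ax^2=1-q(v)
\]
of the space of vectors $v$, branched along the sphere $q(v)=1$. Away from the
branch locus this cover has class $[1-q]+[a]$. Pushing this sum forward to the
base gives the relation
\[
o(q\perp\qf a)=o(q\perp\qf 1)+[a]\cup o(q)
\]
between obstruction classes. The first term on the right is zero, because
$q(v)+x^2=1$ has the solution $(0,1)$. The formula follows by induction. For
a bundle which is not a sum of lines we add the splitting principle, which
is itself a quick consequence of this computation.

The tools have precedents. The exact sequence of a branched double cover is
that of P.~A.~Smith; see \cite[Chapter III]{Bredon} and \cite{LW}. Kaliman and
tom Dieck applied Smith theory to branched covers of acyclic affine varieties;
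see \cite[\S5]{Zaidenberg}. The splitting principle by non-isotropic lines
follows Grothendieck's method and appears in \cite{EKV}. Motivic relatives of
the objects below are the invertible motives of affine quadrics
\cite{Bachmann} and the subtle Stiefel--Whitney classes \cite{SV}. What we add
is the comparison of the Smith sequences of $q\perp\qf a$ and $q\perp\qf1$,
which yields the obstruction.

\subsection{Organization of the Paper}

Section~\ref{sec:type} recalls the obstruction class and expresses it in terms
of a direct image. Section~\ref{sec:bundles} contains the induction.
Section~\ref{sec:spheres} deduces the results on sphere bundles and on
arithmetic spheres.

\section{\'Etale Homological Type and Obstruction Theory}
\label{sec:type}

Throughout, $\Lambda=\ZZ/2$, all schemes are over $\ZZ[1/2]$, and sheaves are
\'etale sheaves of $\Lambda$-modules unless stated otherwise. Tensor products
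are therefore exact, and signs play no role. We write $D^+(Y)$ and $D^b(Y)$
for the bounded below and bounded derived categories, and
\[
\HH^k(Y)=\HH^k_{\text{\'et}}(Y,\Lambda)=\Hom_{D^+(Y)}(\Lambda[-k],\Lambda).
\]
Under this identification the cup product is composition.

\subsection{Direct Images and Base Change}

These are the two facts that we quote.
\begin{itemize}
\item[(F)] If $f$ is a finite morphism, then $f_*$ is exact, and the stalk of
$f_*G$ at a geometric point is the sum of the stalks of $G$ at the geometric
points above it \cite[Exp.~VIII, \S5]{SGA4}.
\item[(H)] If $p\colon E\to Y$ is the total space of a vector bundle, then the
unit $F\to Rp_*p^*F$ is an isomorphism for all $F\in D^+(Y)$
\cite[Exp.~XV, \S2]{SGA4}.
\end{itemize}

It is convenient to keep track of base change and the projection formula
together.

\begin{definition}
Let $g\colon Z\to Y$ be a morphism. A sheaf $G$ on $Z$ is \emph{admissible}
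over $Y$ if, for all $h\colon Y'\to Y$ and $F\in D^+(Y')$, the natural map
\[
h^*Rg_*G\otimes F\longrightarrow Rg'_*(G'\otimes g'^*F)
\]
is an isomorphism. Here $g'$ and $G'$ are the base changes of $g$ and $G$
along $h$.
\end{definition}

\begin{lemma}
\label{lem:admissible}
Admissibility over $Y$ has the following properties.
\begin{enumerate}
\item The sheaf $\Lambda$ on a vector bundle over $Y$ is admissible.
\item If $f$ is a finite morphism of $Y$-schemes, then $G$ is admissible if
and only if $f_*G$ is.
\item If two terms of a short exact sequence are admissible, so is the third.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both sides of the natural map are $F$, by (H). For (2), the
description of stalks in (F) shows that $f_*$ satisfies base change and the
projection formula, which identifies the natural maps for $G$ and $f_*G$. For
(3), both sides take short exact sequences to exact triangles.
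\end{proof}

\subsection{The Homological Obstruction}

We recall the definition from \cite[\S\S2--3]{ACS}. For a morphism
$\pi\colon S\to Y$, the \emph{relative homotopy type} $\Et(\pi)$ is the
pro-sheaf of spaces on $Y$ which corepresents $T\mapsto\Map(*_S,\pi^*T)$. The
\emph{relative homological type} is its complex of chains
$M(\pi)=\Lambda\otimes\Et(\pi)$. Let $\Omega^\infty$ be the right adjoint of
$\Lambda\otimes-$. On bounded complexes it is truncation followed by the
Dold--Kan construction, so it commutes with $\pi^*$. Thus
\begin{equation}
\label{eq:type}
\Map(M(\pi),F)\simeq\Map(\Lambda_S,\pi^*F),\qquad F\in D^b(Y).
\end{equation}
The augmentation $M(\pi)\to\Lambda$ corresponds to pullback along $\pi$.

A section of $\pi$ lifts the section $1$ of $\Lambda$ to
$\Omega^\infty M(\pi)$. The \emph{homological obstructions} are the
obstructions to lifting $1$ through the Postnikov tower of
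$\Omega^\infty M(\pi)$. They depend only on the Postnikov truncations of
$M(\pi)$. As usual in \'etale homotopy theory, we identify pro-objects with
the same tower of truncations, so that \eqref{eq:type} determines $M(\pi)$.

Suppose that the augmentation has fiber $\Lambda[r-1]$, with $r\ge1$. The
fiber $\mathcal G$ of $\Omega^\infty M(\pi)\to\Lambda$ over $1$ is then an
$(r-1)$-gerbe banded by $\Lambda$. This means a torsor when $r=1$ and an
ordinary gerbe when $r=2$. The lowest obstruction
\[
o_r(\pi)\in\HH^r(Y)
\]
is by definition the class of $\mathcal G$. That is, it is the class of the
map $*\to K(\Lambda,r)$ whose fiber over the zero section is $\mathcal G$
\cite[\S7.2.2]{HTT}.

\begin{proposition}
\label{prop:obstruction}
Assume that $\Lambda_S$ is admissible over $Y$, and that for some $r\ge1$ the
unit $u$ fits into an exact triangle
\[
\Lambda[-r]\xrightarrow{\ e\ }\Lambda\xrightarrow{\ u\ }R\pi_*\Lambda .
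\]
Then $M(\pi)$ is the extension of $\Lambda$ by $\Lambda[r-1]$ classified by
$e$, and $o_r(\pi)=e$.
\end{proposition}

\begin{proof}
The complex $C=R\pi_*\Lambda$ is the cone of a map between shifts of
$\Lambda$, hence dualizable. For $F\in D^b(Y)$ the projection formula gives
\[
\Map(C^\vee,F)\simeq\Map(\Lambda,C\otimes F)
\simeq\Map(\Lambda,R\pi_*\pi^*F)\simeq\Map(\Lambda_S,\pi^*F).
\]
So $M(\pi)=C^\vee$, with augmentation $u^\vee$. The dual triangle
\[
M(\pi)\longrightarrow\Lambda\xrightarrow{\ e\ }\Lambda[r]
\]
proves the first claim. Since $\Omega^\infty$ preserves fibers, $\mathcal G$
is the fiber of the composite
$*\xrightarrow{1}\Lambda\xrightarrow{\Omega^\infty e}K(\Lambda,r)$. This
composite is adjoint to $e$, so its class is $e$.
\end{proof}

\section{Quadratic Bundles}
\label{sec:bundles}

By a \emph{quadratic bundle} on $Y$ we mean a vector bundle $E$ of rank
$r\ge0$ with a non-degenerate symmetric bilinear form $B$. We put
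$q_E(v)=B(v,v)$ and write $p\colon E\to Y$ for the total space. Let
\[
i\colon S_E=\{q_E=1\}\hookrightarrow E,\qquad
j\colon U=E\setminus S_E\hookrightarrow E
\]
be the sphere bundle and its open complement, and let $\pi_E=p\circ i$. On $E$
we have the exact sequence
\begin{equation}
\label{eq:pair}
0\longrightarrow j_!\Lambda\xrightarrow{\ \iota\ }\Lambda
\longrightarrow i_*\Lambda\longrightarrow0 .
\end{equation}

A \emph{line} is a quadratic bundle $L$ of rank one. Its sphere bundle is an
\'etale double cover of $Y$, whose class we denote by $[L]\in\HH^1(Y)$. For a
unit $a$, the line $\qf a$ is $\mathcal O_Y$ with the form $ax^2$. Its class
is $[a^{-1}]=[a]$.

\subsection{The Smith Sequence of a Sphere Bundle}

\begin{lemma}
\label{lem:smith}
Let $L$ be a line. The projection $f\colon S_{E\perp L}\to E$ is finite, and
its unit fits into an exact sequence
\begin{equation}
\label{eq:smith}
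0\longrightarrow\Lambda\longrightarrow f_*\Lambda
\longrightarrow j_!\Lambda\longrightarrow0 .
\end{equation}
The connecting morphism $\delta_L\colon j_!\Lambda[-1]\to\Lambda$ of this
sequence satisfies
\begin{equation}
\label{eq:delta}
\delta_L=\delta_{\qf1}+p^*[L]\circ\iota[-1].
\end{equation}
\end{lemma}

\begin{proof}
Locally on $Y$ we have $L=\qf a$, and $f$ is given by $x^2=(1-q_E(v))/a$. So
$f$ is finite, has one geometric point above each geometric point of $S_E$,
and restricts to an \'etale double cover $W_L\to U$. By (F), the unit is
injective and its cokernel vanishes along $S_E$. Over $U$, summation over the
two sheets identifies the cokernel with $\Lambda$. This gives
\eqref{eq:smith}.

By adjunction, restriction to $U$ is a bijection
$\Hom(j_!\Lambda[-1],\Lambda)\cong\HH^1(U)$, so we may check \eqref{eq:delta}
on $U$. There $\iota$ is the identity, and $\delta_L$ is the class of the
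torsor of preimages of $1$ in $f_*\Lambda$. These preimages are the indicator
functions of the two sheets, so the torsor is $W_L$. Finally, the map
\[
W_{\qf1}\times_YS_L\longrightarrow W_L,\qquad((v,y),x)\longmapsto(v,yx)
\]
is equivariant for the change of sign in either $y$ or $x$. Hence
$[W_L]=[W_{\qf1}]+p^*[L]$ in $\HH^1(U)$.
\end{proof}

\subsection{The Euler Class of a Sphere Bundle}

Complete the unit of $\pi_E$ to an exact triangle
\begin{equation}
\label{eq:euler}
T_E\xrightarrow{\ e(E)\ }\Lambda\longrightarrow R\pi_{E*}\Lambda .
\end{equation}
By (H) and (F), applying $Rp_*$ to the maps $\Lambda\to i_*\Lambda$ and
$\Lambda\to f_*\Lambda$ gives the units of $\pi_E$ and $\pi_{E\perp L}$. The
sequences \eqref{eq:pair} and \eqref{eq:smith} therefore yield identifications
\begin{equation}
\label{eq:identify}
\begin{aligned}
T_E&\cong Rp_*j_!\Lambda, & e(E)&=Rp_*\iota,\\
T_{E\perp L}&\cong Rp_*j_!\Lambda[-1],\qquad & e(E\perp L)&=Rp_*\delta_L .
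\end{aligned}
\end{equation}

\begin{proposition}
\label{prop:thom}
If $E$ has rank $r$, there is a unique isomorphism $T_E\cong\Lambda[-r]$, and
the sheaf $\Lambda_{S_E}$ is admissible over $Y$.
\end{proposition}

\begin{proof}
The sheaf $\Lambda$ has no automorphism other than the identity. So the
isomorphism is unique, and a sheaf which is locally isomorphic to $\Lambda$ is
isomorphic to $\Lambda$. Both claims are thus local on $Y$, and by
diagonalization we may assume that $E$ is an orthogonal sum of lines.

For $E=0$ the sphere is empty and $T_E=\Lambda$. Suppose that the claims hold
for $E$. Then $T_{E\perp L}\cong T_E[-1]\cong\Lambda[-r-1]$ by
\eqref{eq:identify}. Lemma~\ref{lem:admissible}, applied to \eqref{eq:pair}
and \eqref{eq:smith}, shows in turn that $i_*\Lambda$, $j_!\Lambda$,
$f_*\Lambda$ and $\Lambda_{S_{E\perp L}}$ are admissible.
\end{proof}

We may now regard $e(E)$ as an element of $\HH^r(Y)$, the \emph{Euler class}
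of $E$. It commutes with base change, by admissibility, and $e(0)=1$. If
$\pi_E$ has a section, then the unit in \eqref{eq:euler} has a left inverse,
and so $e(E)=0$.

\begin{theorem}
\label{thm:product}
For every quadratic bundle $E$ and every line $L$,
\[
e(E\perp L)=[L]\cup e(E).
\]
In particular, $e(L_1\perp\cdots\perp L_r)=[L_1]\cup\cdots\cup[L_r]$ for lines
$L_1,\ldots,L_r$.
\end{theorem}

\begin{proof}
Apply $Rp_*$ to \eqref{eq:delta}. By (H) it takes $p^*[L]$ to $[L]$, so
\eqref{eq:identify} gives
\[
e(E\perp L)=e(E\perp\qf1)+[L]\cup e(E).
\]
The three terms use the same identification
$Rp_*j_!\Lambda\cong\Lambda[-r]$, since there is only one. The sphere bundle
of $E\perp\qf1$ has the section $(0,1)$, hence $e(E\perp\qf1)=0$.
\end{proof}

\section{Obstructions for Arithmetic Spheres}
\label{sec:spheres}

\subsection{Obstruction Theory for Sums of Lines}

\begin{theorem}
\label{thm:split}
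Let $E$ be a quadratic bundle of rank $r\ge1$ on $Y$. Then $M(\pi_E)$ is the
extension of $\Lambda$ by $\Lambda[r-1]$ classified by $e(E)$, and
$o_r(\pi_E)=e(E)$. If $E=L_1\perp\cdots\perp L_r$, then
\[
o_r(\pi_E)=[L_1]\cup\cdots\cup[L_r].
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:thom} supplies the hypotheses of
Proposition~\ref{prop:obstruction}, with $e=e(E)$. The last formula is then
Theorem~\ref{thm:product}.
\end{proof}

For the statement over a field, the reader can go directly to
Corollary~\ref{cor:main}.

\subsection{Obstruction Theory for General Sphere Bundles}

Of the class $HW_r(E)\in\HH^r(Y)$ we need only its naturality and its
normalization: it commutes with base change, and
\begin{equation}
\label{eq:HW}
HW_r(L_1\perp\cdots\perp L_r)=[L_1]\cup\cdots\cup[L_r].
\end{equation}
See \cite{Jardine} for schemes over a field, and \cite{EKV} for schemes over
$\ZZ[1/2]$. The following splitting principle is known \cite{EKV}. We derive
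it from Section~\ref{sec:bundles}.

\begin{lemma}
\label{lem:splitting}
For every quadratic bundle $E$ on $Y$ there is a morphism $h\colon Y'\to Y$
such that $h^*E$ is an orthogonal sum of lines and
$h^*\colon\HH^*(Y)\to\HH^*(Y')$ is injective.
\end{lemma}

\begin{proof}
Let $E$ have rank $r\ge1$. Let $\rho\colon P\to Y$ be the complement of the
quadric $q_E=0$ in the projective bundle of $E$. The tautological subbundle
$L\subset\rho^*E$ is non-degenerate, so $\rho^*E=L^\perp\perp L$. By induction
on $r$ it suffices to prove that $\rho^*$ is injective on cohomology. Put
$t=[L]$. We show more, namely that
\[
(1,t,\ldots,t^{r-1})\colon\bigoplus_{k=0}^{r-1}\Lambda[-k]
\longrightarrow R\rho_*\Lambda
\]
is an isomorphism.

This is \'etale local on $Y$, so we may assume $E=\qf1^{\perp r}$. Then
$L^{\perp r}=L\otimes\rho^*E$ contains $L\otimes L\cong\qf1$, so its sphere
bundle has a section. Theorem~\ref{thm:product} gives $t^r=0$.

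Let $A$ and $N$ be the stalks of $\bigoplus_kR^k\rho_*\Lambda$ and
$\bigoplus_kR^k\pi_{E*}\Lambda$ at a geometric point of $Y$. A unit vector
spans a non-degenerate line, so $S_L\cong S_E$ over $Y$. Applying $R\rho_*$ to
the triangle \eqref{eq:euler} for $L$, in which $e(L)=t$, we get an exact
sequence of graded vector spaces
\[
0\longrightarrow A/tA\longrightarrow N\longrightarrow
\ker(t\colon A\to A)\longrightarrow0 .
\]
By Proposition~\ref{prop:thom}, $N$ has a basis consisting of $1$ and an
element of degree $r-1$. The element $1$ comes from $A$, so $A\ne0$. As $t$ is
nilpotent, its kernel is non-zero too. Hence $A/tA$ is spanned by $1$, and the
kernel lies in degree $r-1$. The first fact says that $A$ is spanned by the
powers of $t$. The second says that the last non-zero power is $t^{r-1}$.
\end{proof}

\begin{theorem}
\label{thm:bundles}
Let $E$ be a quadratic bundle of rank $r\ge1$ on a scheme $Y$ over
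$\ZZ[1/2]$. The lowest mod $2$ homological obstruction to a section of
$\pi_E\colon S_E\to Y$ is
\[
o_r(\pi_E)=HW_r(E).
\]
\end{theorem}

\begin{proof}
Take $h$ as in Lemma~\ref{lem:splitting}. By Theorem~\ref{thm:product} and
\eqref{eq:HW},
\[
h^*e(E)=e(h^*E)=HW_r(h^*E)=h^*HW_r(E).
\]
So $e(E)=HW_r(E)$, and Theorem~\ref{thm:split} applies.
\end{proof}

\begin{remark}
We have not needed the universal bundle of \cite[Theorem 4.3.1]{ACS}, but the
same proof computes its obstruction. Take for $Y$ the simplicial scheme
$BO_r$. The spaces $E$, $S_E$, $U$ and $P$ are formed degreewise, and so are
tensor products, inverse images, derived direct images and $j_!$
(cf.\ \cite[\S5]{Deligne}). Each assertion above that a sequence is exact, or
that a map is an isomorphism, can thus be checked on the schemes $Y_m$. The
sheaf $T_E[r]$ is $\Lambda$ in each degree and its transition maps are
isomorphisms by base change, so it is $\Lambda$. The remaining arguments are
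unchanged.
\end{remark}

\subsection{Application to Unit Spheres}

\begin{corollary}
\label{cor:main}
Let $K$ be a field of characteristic $\ne2$, let $n\ge0$, and let
$a_0,\ldots,a_n\in K^\times$. The lowest mod $2$ \'etale homological
obstruction to a $K$-point of $X\colon\sum_ia_ix_i^2=1$ is
\[
o_{n+1}=[a_0]\cup\cdots\cup[a_n]\in\HH^{n+1}(K,\ZZ/2).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:split} to $Y=\Spec K$ and
$E=\qf{a_0}\perp\cdots\perp\qf{a_n}$.
\end{proof}

\end{document}
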